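\documentclass[twoside]{article}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newcommand\poly{\mathrm{poly}}
\newcommand\nnz{\mathrm{nnz}}
\newcommand\sgn{\mathrm{sgn}}
\newcommand\E{\mathbb{E}}
\newcommand\RL{\mathbb{R}}
\newcommand\eps{\varepsilon}

\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}{Theorem}

\title{Elementary Coresets for $p$-Generalized Probit Regression\\via Nets and Repeated Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the coreset theorem of \citet{MOP22} for $p$-generalized probit regression, for every $p\in[1,\infty)$. The original proof rests on a VC dimension bound for a modified loss, the sensitivity framework, and oblivious $\ell_p$ subspace embeddings. We use none of these. Up to rescaling, the vector of individual losses is always close to a member of a small finite set, so a Chernoff bound and a union bound establish the coreset property. The same Chernoff bound controls a simple halving procedure that provides the sampling probabilities after one pass over the data. The resulting bounds on size and running time are at least as good as the original ones.
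\end{abstract}

\section{INTRODUCTION}
The probit model explains a binary response by passing a linear predictor through the standard normal distribution function. \citet{MOP22} proposed to use instead the $p$-generalized normal distribution function
\[
\Phi_p(r)=c_p\int_{-\infty}^r e^{-|t|^p/p}\,dt,\qquad c_p=\frac{1}{2p^{1/p}\,\Gamma(1+1/p)},\qquad p\in[1,\infty).
\]
The choice $p=2$ gives back the probit model, and smaller values of $p$ reduce the influence of outliers.

Evaluating the likelihood is expensive when the number $n$ of observations is much larger than the dimension $d$. The main theorem of \citet{MOP22} says that two passes over the data suffice to select a \emph{coreset}: a weighted subset, of size independent of $n$, that preserves the negative log-likelihood up to a factor $1\pm\eps$ for all parameters simultaneously.

Their proof has to overcome two obstacles. First, the loss is not homogeneous and the parameter space is unbounded. They therefore turn to VC theory, which requires rounding the sampling weights, splitting the points into two groups, changing the loss on one group, and transferring the guarantee back afterwards. Second, the sampling probabilities depend on the $\ell_p$ geometry of the whole data set, which they learn from an oblivious sketch.

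In this paper we handle both obstacles by elementary means. Far from the origin the loss is almost homogeneous, so a net of one bounded ball represents the entire parameter space. The $\ell_p$ geometry can be learned by keeping a buffer of rows and repeatedly discarding half of the unimportant ones at random.

\subsection{Related Work}
Coresets for logistic regression under a complexity parameter $\mu$ go back to \citet{MSSW18}. \citet{MOP22} carried this approach over to the $p$-probit loss, using the sensitivity framework \citep{LS10,FSS20} and the embeddings of \citet{WZ13} and \citet{CW17}. Theirs is the work closest to ours. We owe to it the comparison of the loss with $\max\{r,0\}^p/p$, the lower bound of order $n/\mu$ on the total loss, and the sampling distribution, which mixes $\ell_p$ leverage scores with a uniform part. We reprove what we need.

\citet{WY23a} obtained $p$-probit coresets in one pass from online Lewis weights. For $p\neq2$ their polynomial dependence on $d$ is better than ours, while their size also depends logarithmically on $n$ and on a condition number. Their proof invokes the sensitivity and VC dimension bounds of \citet{MOP22}. \citet{MO24b} treat turnstile streams for $p\le2$. Analyses that avoid VC theory are known for logistic regression \citep{MMR21,MO24a} and for regularized Lipschitz losses \citep{AMOP26}. They rely on bounds for Rademacher or Gaussian processes and do not cover the $p$-probit loss for $p>1$, which is not Lipschitz.

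Our tools have a history of their own. Sampling analyzed by a net and a union bound is classical for $\ell_p$ norms \citep{Sch87,BLM89,DDHKM09}, and so is repeated halving \citep{Tal90}; see \citet{WY23b} for a recursive scheme guided by $\ell_2$ leverage scores. Our first pass adapts the resparsification algorithm of \citet{Pac16} and \citet{KPPS17} from $\ell_2$ to $\ell_p$. From them we take the idea of viewing the whole stream as one martingale that is stopped at the first failure. In place of their matrix inequalities we track a product of scalars, a device familiar from dependent rounding \citep{GKPS06}. Streaming $\ell_p$ embeddings in much smaller space, for bounded integer entries, are given by \citet{WWXZ26}. Finally, we compute a well-conditioned basis by the determinant-doubling search of \citet{AK08}.

\subsection{Our Contribution}
Our aim is a proof that can be checked in full without consulting other papers. It has three parts.
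\begin{itemize}
\item We show that all loss vectors are approximated, up to a scalar, by those of a small finite set of parameters (Lemma~\ref{lem:net}). This replaces the VC dimension bound, the rounding of weights, the modified loss, and the sensitivity framework.
\item We derive all required properties of the loss from two one-line estimates of the tail integral (Lemma~\ref{lem:g}). Neither convexity nor higher derivatives are needed.
\item We compute the sampling probabilities without sketching (Lemmas~\ref{lem:halving} and~\ref{lem:basis}). This part is independent of the other two, which accept any upper bounds on the $\ell_p$ leverage scores.
\end{itemize}
In summary, the proof needs only linear algebra, the volume bound for nets, and the fact that a nonnegative martingale does not gain in expectation. As a by-product, the coreset is smaller for $p\neq2$, and the running time for $p>2$ loses its $n^{1-2/p}\log n$ term.

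\section{TECHNICAL OVERVIEW}
This section states six lemmas and deduces the theorem from them. The lemmas are proved in the appendix.

\subsection{Preliminaries}
We fix $p\in[1,\infty)$, and all constants may depend on $p$. An observation with features $z_i$ and label $y\in\{0,1\}$ is encoded as the row vector $x_i=(1-2y)z_i$. These rows form $X\in\RL^{n\times d}$. The weighted negative log-likelihood of $\beta\in\RL^d$ is
\[
f_w(X\beta)=\sum_{i=1}^n w_i\,g(x_i\beta),\qquad\text{where } g(r)=-\ln\Phi_p(-r)>0,
\]
and $f$ denotes the case of unit weights. We write $r_+=\max\{r,0\}$.

Running times count operations on real numbers, and $\nnz$ counts non-zero entries. Zero rows contribute a constant and can be merged into one weighted row, so we assume that there are none.

We use two standard facts. First, in a $d$-dimensional normed space, every subset of a ball of radius $R$ contains a $\delta$-net of size at most $(1+2R/\delta)^d$: take a maximal $\delta$-separated subset and compare volumes. Second, the \emph{$\ell_2$ leverage scores} $\tau_i=y_i(Y^TY)^{\dagger}y_i^T$ of a matrix $Y$ with rows $y_i\in\RL^d$ satisfy
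\begin{equation}\label{eq:lev}
\sum\nolimits_i\tau_i\le d\qquad\text{and}\qquad |y_i\beta|^2\le\tau_i\|Y\beta\|_2^2\quad\text{for all }\beta.
\end{equation}
Evaluating their definition directly takes $O(\nnz(Y)d+d^3)$ time.

\subsection{Coresets for \texorpdfstring{$p$}{p}-Probit Regression}
The following two definitions are those of \citet{MOP22}.

\begin{mydef}
A matrix $X'\in\RL^{k\times d}$ with weights $w\in\RL^k_{>0}$ is an $\eps$-coreset of size $k$ if $|f_w(X'\beta)-f(X\beta)|\le\eps f(X\beta)$ for all $\beta\in\RL^d$.
\end{mydef}

\begin{mydef}\label{def:mu}
The matrix $X$ is $\mu$-complex if for all $\beta\ne0$ we have
\[
\frac{\sum_{x_i\beta>0}|x_i\beta|^p}{\sum_{x_i\beta<0}|x_i\beta|^p}\le\mu<\infty .
\]
\end{mydef}

This presupposes that $X$ has rank $d$. Replacing $\beta$ by $-\beta$ shows that $\mu\ge1$. As in the original algorithm, $\mu$ is used only to set the sample size.

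\begin{thm}\label{thm:main}
Fix $p\in[1,\infty)$. Let $X\in\RL^{n\times d}$ be $\mu$-complex and let $\eps\in(0,1/2]$. With probability at least $4/5$, two passes over the rows of $X$ yield an $\eps$-coreset of size
\[
k=O\!\left(\frac{S}{\eps^2}\,d\ln\frac{S}{\eps}\right),\qquad\text{where }
S=\begin{cases}\mu d,&\text{for }p=2,\\ \mu d^p,&\text{for }p\ne2.\end{cases}
\]
The algorithm takes $O(\nnz(X)d+\poly(d))$ time and stores $\poly(d)$ numbers besides its output.
\end{thm}

Theorem~1 of \citet{MOP22} has size $O(S\eps^{-2}d\ln(\mu/\eps)\ln S)$, with $S=O(\mu d)$ for $p=2$, $S=O(\mu d^p(d\log d)^2)$ for $p<2$, and $S=O(\mu d^{2p}(d\log d)^2)$ for $p>2$. Its running time is the one above, with an additional term $\poly(d)n^{1-2/p}\log n$ for $p>2$. Since $\ln(S/\eps)=O(\ln(\mu/\eps)\ln S)$, where logarithms are read as being at least $1$, Theorem~\ref{thm:main} implies their theorem in all three cases.

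\paragraph{High Level Description of the Algorithm}
We call numbers $s_1,\dots,s_n$ \emph{valid scores} if
\begin{equation}\label{eq:valid}
s_i\ge 1/n\qquad\text{and}\qquad |x_i\beta|^p\le s_i\|X\beta\|_p^p\quad\text{for all } i\in[n],\ \beta\in\RL^d.
\end{equation}
The algorithm has two steps.
\begin{enumerate}
\item The first pass produces a $d\times d$ matrix from which a valid score $s_i$ can be computed given $x_i$.
\item The second pass keeps each row independently with probability $\pi_i=\min\{1,Ks_i\}$ and gives it weight $1/\pi_i$. The factor $K$ is specified in \eqref{eq:K}.
\end{enumerate}

\paragraph{A Chernoff Bound for Reweighting}
Both passes change weights at random while preserving their expectations. The usual Chernoff bound remains true when this is done repeatedly and adaptively.

\begin{lem}\label{lem:chernoff}
Let $\alpha_1,\dots,\alpha_n\ge0$ sum to $1$, let $\eta>0$, and let $\eps\in(0,1]$. Start with $w_1=\dots=w_n=1$. In each step, choose an index $i$, depending on the past, and replace $w_i$ by a nonnegative random value whose conditional expectation is the current $w_i$. Suppose that every new value satisfies $w_i\alpha_i\le\eta$ and that the process ends almost surely. Then the final weights satisfy
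\[
\Pr\Big[\,\Big|\sum\nolimits_i w_i\alpha_i-1\Big|>\eps\,\Big]\le2\exp\!\Big(-\frac{\eps^2}{8\eta}\Big).
\]
\end{lem}

\paragraph{Properties of the Loss Function}
The loss equals a homogeneous function of degree $p$ up to an error of degree $p-1$.

\begin{lem}\label{lem:g}
Let $h(r)=(1+|r|)^{p-1}$. For all $r\in\RL$ we have
\[
0<g'(r)\le3h(r)\qquad\text{and}\qquad 0\le g(r)-r_+^p/p\le3h(r).
\]
\end{lem}

\paragraph{Bounding the Sensitivities}
We equip the parameter space with the norm $\|\beta\|=n^{-1/p}\|X\beta\|_p$. The next lemma is the only place where Definition~\ref{def:mu} enters.

\begin{lem}\label{lem:sens}
There is a constant $c_1\ge1$ such that $n(1+\|\beta\|)^p\le c_1\mu f(X\beta)$ for all $\beta$. Moreover, for valid scores and $c=3\cdot2^pc_1$, we have $g(x_i\beta)\le c\mu s_if(X\beta)$ for all $i$ and $\beta$.
\end{lem}

\paragraph{A Net for the Entire Parameter Space}
Parameters in the ball of radius $1/\delta$ are covered by a $\delta$-net. A parameter outside the ball is first shrunk onto its boundary. By Lemma~\ref{lem:g}, this divides all losses by a common factor, up to a small error.

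\begin{lem}\label{lem:net}
Let $s_i$ be valid scores and let $\delta\in(0,1]$. There is a set $\mathcal N\subset\RL^d$ of size at most $(3/\delta^2)^d$ with the following property. For every $\beta\in\RL^d$ there are $\beta'\in\mathcal N$ and $\lambda\ge1$ such that
\[
\big|\lambda^{-p}g(x_i\beta)-g(x_i\beta')\big|\le\delta\cdot c\mu s_if(X\beta')\qquad\text{for all }i\in[n].
\]
\end{lem}

\paragraph{Well-conditioned Bases via Repeated Halving}
It remains to find valid scores when $p\ne2$. Let $m=\lceil400^2(2d)^{2p+2}\rceil$, and give all rows weight $w_i=1$ initially. While reading the rows, we keep those of positive weight in a buffer. Let $Y$ be the matrix of the buffered rows, scaled to $y_i=w_i^{1/p}x_i$. As long as the buffer holds $m$ rows, we pause reading and perform the following \emph{round}.
\begin{quote}
Compute the $\ell_2$ leverage scores $\tau_i$ of $Y$, and call row $i$ \emph{light} if $\tau_i\le2d^2/m$. For each light row, toss a fair coin. On heads double $w_i$. On tails set $w_i=0$ and remove the row.
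\end{quote}
On only $m$ rows, the $\ell_2$ and $\ell_p$ norms are close enough that light rows are unimportant in $\ell_p$ as well.

\begin{lem}\label{lem:halving}
The procedure takes expected time $O(\nnz(X)d)$. With probability at least $19/20$, the final matrix $Y$ satisfies $\frac14\|X\beta\|_p\le\|Y\beta\|_p\le2\|X\beta\|_p$ for all $\beta$.
\end{lem}

Since $Y$ is small, we can afford a local search on it.

\begin{lem}\label{lem:basis}
Given $Y$ of rank $d$ with at most $m$ rows, we can compute in time $\poly(m,d)$ an invertible matrix $B\in\RL^{d\times d}$ with columns $b_1,\dots,b_d$ such that $\|Yb_j\|_p\le2$ for all $j$, and $\|B^{-1}\beta\|_\infty\le\|Y\beta\|_p$ for all $\beta$.
\end{lem}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
\emph{First pass.} We find valid scores with $\sum_is_i\le T$, where $\mu T=O(S)$. For $p=2$ we accumulate $X^TX$ exactly and set $s_i=1/n+x_i(X^TX)^{-1}x_i^T$. By \eqref{eq:lev} these scores are valid, with $T=1+d$.

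For $p\ne2$ we run the halving procedure and abort it at $20$ times the bound on its expected running time. By Markov's inequality, it delivers $Y$ as in Lemma~\ref{lem:halving} with probability at least $9/10$. We condition on such a $Y$, compute $B$ by Lemma~\ref{lem:basis}, and set $s_i=1/n+2^p\|x_iB\|_1^p$. These scores are valid, because
\[
|x_i\beta|\le\|x_iB\|_1\,\|B^{-1}\beta\|_\infty\le2\|x_iB\|_1\,\|X\beta\|_p .
\]
By H\"older's inequality and $\|Xb_j\|_p\le4\|Yb_j\|_p\le8$, their sum is at most
\[
1+2^pd^{p-1}\sum\nolimits_j\|Xb_j\|_p^p\le1+(16d)^p=:T.
\]
In both cases $s_i$ is computed from $x_i$ in time $O(\nnz(x_i)d)$, so the time and storage bounds hold.

\emph{Second pass.} Set
\begin{equation}\label{eq:K}
\delta=\frac{\eps}{20c\mu T}\qquad\text{and}\qquad K=\frac{8c\mu d}{\eps^2}\ln\frac{120}{\delta^2}.
\end{equation}
Independently for each $i$, let $w_i=1/\pi_i$ with probability $\pi_i=\min\{1,Ks_i\}$, and $w_i=0$ otherwise. We output the rows of positive weight. By Markov's inequality, with probability at least $19/20$,
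\begin{equation}\label{eq:mass}
\sum\nolimits_iw_is_i\le20T.
\end{equation}
Every row in the output has $w_is_i\ge1/K$. Hence \eqref{eq:mass} gives $k\le20KT$, which is the claimed size.

Take $\mathcal N$ from Lemma~\ref{lem:net}, fix $\beta'\in\mathcal N$, and put $\alpha_i=g(x_i\beta')/f(X\beta')$. Only rows with $\pi_i=Ks_i<1$ change their weight, and for these Lemma~\ref{lem:sens} gives $w_i\alpha_i\le c\mu/K=:\eta$. By Lemma~\ref{lem:chernoff} and a union bound,
\begin{equation}\label{eq:onnet}
|f_w(X\beta')-f(X\beta')|\le\eps f(X\beta')\qquad\text{for all }\beta'\in\mathcal N,
\end{equation}
except with probability $2(3/\delta^2)^d(120/\delta^2)^{-d}\le1/20$.

Now assume \eqref{eq:mass} and \eqref{eq:onnet}, and let $\beta$ be arbitrary. Take $\beta'$ and $\lambda$ from Lemma~\ref{lem:net} and write $F=f(X\beta')$. Summing the inequality of that lemma, once with unit weights and once with the weights $w_i$, gives
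\[
|\lambda^{-p}f(X\beta)-F|\le\frac{\eps F}{20}\qquad\text{and}\qquad|\lambda^{-p}f_w(X\beta)-f_w(X\beta')|\le\eps F.
\]
Together with \eqref{eq:onnet} this yields
\[
\frac{|f_w(X\beta)-f(X\beta)|}{f(X\beta)}\le\frac{(1+1+1/20)\,\eps F}{(1-1/20)\,F}\le3\eps .
\]
The total failure probability is at most $1/10+1/20+1/20=1/5$. Running the algorithm with $\eps/3$ in place of $\eps$ proves the theorem.
\end{proof}

\section{CONCLUSION}
We have reproved the coreset theorem for $p$-generalized probit regression with a net and a single scalar concentration inequality. The loss enters only through Lemma~\ref{lem:g} and its positivity, so the same argument applies to other positive, increasing losses that satisfy these estimates up to constants. We have not optimized the buffer size, and we make no claim that halving outperforms sketching in practice. The union bound costs a factor $d$ that finer methods avoid for logistic regression \citep{MO24a}. It would be interesting to remove this factor by an equally elementary argument.

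\appendix

\section{CHERNOFF BOUND}
\begin{proof}[Proof of Lemma~\ref{lem:chernoff}]
An index with $\alpha_i>\eta$ is never chosen, since its first update could not preserve the expectation. Let $I$ be the set of the other indices. Put $Z_0=\sum_{i\in I}\alpha_i\le1$ and, for the final weights, $Z=\sum_{i\in I}w_i\alpha_i$. We have to bound $D=|Z-Z_0|$.

Let $t=\pm\eps/(4\eta)$. The product $\prod_{i\in I}(1+tw_i\alpha_i)$ is positive and affine in each $w_i$, so it is a nonnegative martingale. Its initial value is at most $e^{tZ_0}$. Since $|tw_i\alpha_i|\le1/4$ and $\ln(1+z)\ge z-z^2$ for $|z|\le1/4$, its final value is at least $e^{tZ-t^2\eta Z}$. By Fatou's lemma,
\[
\E\exp\big(t(Z-Z_0)-t^2\eta Z\big)\le1.
\]
If $D>\eps$, then $Z\le1+D\le2D/\eps$. For the appropriate sign of $t$, the exponent is then at least
\[
|t|D-2t^2\eta D/\eps=\eps D/(8\eta)\ge\eps^2/(8\eta).
\]
Markov's inequality, applied for both signs, gives the claim.
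\end{proof}

\section{PROPERTIES OF \texorpdfstring{$g$}{g}}
\begin{proof}[Proof of Lemma~\ref{lem:g}]
Let $\varphi(r)=c_pe^{-|r|^p/p}$, and note that $1/c_p\le2e^{1/e}<3$. We have
\[
e^{-g(r)}=\int_0^\infty\varphi(r+s)\,ds\qquad\text{and}\qquad g'(r)=\varphi(r)e^{g(r)}>0.
\]
For $0\le s\le1/h(r)\le1$, the mean value theorem gives $|r+s|^p/p\le|r|^p/p+1$. Restricting the integral to these $s$ shows that
\[
e^{-g(r)}\ge\frac{\varphi(r)}{e\,h(r)} .
\]
This says that $g'(r)\le e\,h(r)$. Taking logarithms and using $\ln(ez)\le z$, it also gives $g(r)\le|r|^p/p+3h(r)$. For $r\ge0$, the inequality $(r+s)^p\ge r^p+s^p$ gives $e^{-g(r)}\le e^{-r^p/p}$, that is, $g(r)\ge r^p/p$. For $r<0$ we simply have $0<g(r)\le g(0)=\ln2\le3h(r)$.
\end{proof}

\subsection{Bounding the Sensitivities}
With $\sigma_i=(ns_i)^{1/p}$, condition \eqref{eq:valid} reads
\begin{equation}\label{eq:sigma}
\sigma_i\ge1\qquad\text{and}\qquad|x_i\beta|\le\sigma_i\|\beta\|\quad\text{for all }\beta.
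\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:sens}]
Definition~\ref{def:mu}, applied to $-\beta$, and Lemma~\ref{lem:g} give
\[
\|X\beta\|_p^p\le(1+\mu)\sum\nolimits_i(x_i\beta)_+^p\le2p\mu f(X\beta).
\]
Since $g$ is positive and increasing, $1\le|r|^p+g(r)/g(-1)$ holds for every $r$. Summing over $r=x_i\beta$ gives $n\le\|X\beta\|_p^p+f(X\beta)/g(-1)$. Hence
\[
n(1+\|\beta\|)^p\le2^p\big(n+\|X\beta\|_p^p\big)\le c_1\mu f(X\beta),\qquad\text{where } c_1=2^p\big(4p+1/g(-1)\big).
\]
Finally, Lemma~\ref{lem:g} implies $g(r)\le3(1+|r|)^p$. By \eqref{eq:sigma}, $g(x_i\beta)\le3s_in(1+\|\beta\|)^p\le c\mu s_if(X\beta)$.
\end{proof}

\subsection{Constructing the Net}
\begin{proof}[Proof of Lemma~\ref{lem:net}]
Let $\mathcal N$ be a $\delta$-net of the ball $\{\|\beta\|\le1/\delta\}$, of size at most $(1+2/\delta^2)^d\le(3/\delta^2)^d$. Given $\beta$, put $\lambda=\max\{1,\delta\|\beta\|\}$ and $\gamma=\beta/\lambda$, and choose $\beta'\in\mathcal N$ with $\|\gamma-\beta'\|\le\delta$. Let $\rho=1+\|\beta'\|$, so that $\|\gamma\|\le\rho$.

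Fix $i$ and let $H=(2\sigma_i\rho)^{p-1}$. By \eqref{eq:sigma} we have $h\le H$ between $x_i\gamma$ and $x_i\beta'$. The derivative bound of Lemma~\ref{lem:g} therefore gives
\[
|g(x_i\gamma)-g(x_i\beta')|\le3H\delta\sigma_i .
\]
We also have
\[
|\lambda^{-p}g(x_i\beta)-g(x_i\gamma)|\le3H\delta\rho .
\]
This is trivial if $\lambda=1$. Otherwise $\delta\rho\ge\delta\|\gamma\|=1$. Put $r=x_i\gamma$. By Lemma~\ref{lem:g} and $h(\lambda r)\le\lambda^{p-1}h(r)$, both $\lambda^{-p}g(\lambda r)$ and $g(r)$ lie in the interval $[r_+^p/p,\ r_+^p/p+3H]$, which proves the bound.

We add the two bounds and use $\sigma_i+\rho\le2\sigma_i\rho$. By Lemma~\ref{lem:sens}, the total error is at most
\[
3\delta(2\sigma_i\rho)^p=3\cdot2^p\,\delta s_i\,n(1+\|\beta'\|)^p\le\delta\cdot c\mu s_if(X\beta').\qedhere
\]
\end{proof}

\section{HALVING AND WELL-CONDITIONED BASES}
\begin{proof}[Proof of Lemma~\ref{lem:halving}]
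\emph{Running time.} By \eqref{eq:lev}, at most $m/(2d)$ rows of a round are not light, and they contain at most $m/2$ non-zeros. The light rows number at least $m/2$, so they contain at least half of the non-zeros of $Y$. Since $d^2\le m$, the cost $O(\nnz(Y)d+d^3)$ of the round is covered by charging $O(\nnz(x_i)d)$ to each coin toss for row $i$. A row is removed at its first tails, so it takes part in at most two tosses in expectation. This proves the time bound, and shows that the procedure ends almost surely.

\emph{Accuracy.} Consider the seminorm $N_w(\beta)=(\sum_{i=1}^nw_i|x_i\beta|^p)^{1/p}$, in which unread rows still have weight $1$. At all times $\|Y\beta\|_p\le N_w(\beta)$, with equality at the end. Let $\mathcal M$ be a $\frac18$-net of the unit sphere of the norm $\|X\beta\|_p$, of size at most $17^d$. Call $w$ \emph{good} if $|N_w(\beta)^p-1|\le1/2$ for all $\beta\in\mathcal M$. For good $w$, the maximum $L$ of $N_w$ on the sphere satisfies $L\le3/2+L/8$, so $L\le2$. The minimum is at least $1/2-L/8\ge1/4$. It thus suffices to show that the final weights are good.

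For the analysis, stop the procedure as soon as a round is about to begin with weights that are not good. Fix $\beta\in\mathcal M$ and put $\alpha_i=|x_i\beta|^p$. At the beginning of any round that is carried out, \eqref{eq:lev} shows that every light row satisfies
\[
w_i\alpha_i=|y_i\beta|^p\le\Big(\frac{2d^2}{m}\Big)^{p/2}\|Y\beta\|_2^p\le\frac{(2d)^p}{\sqrt m}\,\|Y\beta\|_p^p\le\frac32\cdot\frac{(2d)^p}{\sqrt m}.
\]
The second inequality uses $\|Y\beta\|_2^p\le m^{\max\{0,\,p/2-1\}}\|Y\beta\|_p^p$ and $p\ge1$. A toss preserves the expectation of $w_i$ and at most doubles it. Hence Lemma~\ref{lem:chernoff} applies with $\eps=1/2$ and $\eta=3(2d)^p/\sqrt m\le1/(256d)$. By a union bound over $\mathcal M$, the last weights of the stopped process are good, except with probability $2\cdot17^de^{-8d}\le1/20$. If they are good, then the process was not stopped early, and they are the final weights of the actual procedure.
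\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
Call a row vector $a$ \emph{feasible} if $|a\beta|\le\|Y\beta\|_p$ for all $\beta$. We maintain an invertible matrix $A$ with feasible rows, and let $B=A^{-1}$. Compute a QR-decomposition $Y=QR$ and start with $A=R/\sqrt m$. Its rows are feasible because $\|R\beta\|_2=\|Y\beta\|_2\le\sqrt m\,\|Y\beta\|_p$.

Suppose that some column $b_j$ of $B$ violates the claim, so that $u=Yb_j$ has $\|u\|_p>2$. Put $v_i=\sgn(u_i)|u_i|^{p-1}/\|u\|_p^{p-1}$ and replace row $j$ of $A$ by $a=v^TY$. This row is feasible by H\"older's inequality, and the replacement multiplies $\det A$ by $ab_j=\|u\|_p>2$.

Every feasible $a$ satisfies $|aR^{-1}z|\le\|Qz\|_p\le\sqrt m\,\|z\|_2$ for all $z$, that is, $\|aR^{-1}\|_2\le\sqrt m$. By Hadamard's inequality, $|\det(AR^{-1})|$ never exceeds $m^{d/2}$, and it starts at $m^{-d/2}$. So after at most $d\log_2m$ replacements we have $\|Yb_j\|_p\le2$ for all $j$. Feasibility of the rows of $A$ is the remaining claim $\|B^{-1}\beta\|_\infty\le\|Y\beta\|_p$.
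\end{proof}

\end{document}
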